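\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\n}{\mathbf{not}}
\newcommand{\Gen}{\mathit{Gen}}
\newcommand{\LM}{\mathit{LM}}
\newcommand{\CP}{\mathit{CP}}
\newcommand{\simp}{\mathit{simp}}
\newcommand{\mis}{\operatorname{mis}}
\newcommand{\tr}{\operatorname{tr}}

\title{THE MAXIMUM NUMBER OF ANSWER SETS\\ FOR PRESCRIBED HEAD SIZES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many answer sets can a logic program have if only the sizes of its heads
are known? Cholewi\'nski and Truszczy\'nski answered this question for normal
programs, where the maximum for $n$ clauses is $\Theta(3^{n/3})$. We answer it
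for all disjunctive programs. For every sequence of head sizes, and with no
restriction on the bodies, we find the exact maximum and all programs that
attain it. We also sharpen their theorem for normal programs. We determine the
second largest possible number of stable models, and the exact maximum for
programs that contain at most $t$ independent copies of the basic three-clause
extremal program. Both refinements hold for disjunctive programs as well.
Finally, we list all answer sets of a disjunctive program in polynomial space
and in time within a polynomial factor of our bound, minimality tests included.
\end{abstract}

\section{INTRODUCTION}

This paper concerns the number $s(P)$ of answer sets of a finite propositional
program $P$ whose clauses have the form
\[
a_1\vee\dots\vee a_k\leftarrow b_1,\dots,b_i,\n(c_1),\dots,\n(c_j),
\qquad k\ge1 .
\]
If $k=1$ in every clause, the program is \emph{normal} and its answer sets are
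its stable models \cite{GL88,GL91}.

Let $s_0(n)$ be the largest product of positive integers with sum $n$. Thus
$s_0(0)=s_0(1)=1$, and for $n\ge2$
\[
s_0(n)=\begin{cases}
3^{n/3}& n\equiv0\pmod 3,\\
4\cdot3^{(n-4)/3}& n\equiv1\pmod 3,\\
2\cdot3^{(n-2)/3}& n\equiv2\pmod 3.
\end{cases}
\]
The main theorem of Cholewi\'nski and Truszczy\'nski \cite{CT} says that a
normal program with $n\ge2$ clauses has at most $s_0(n)$ stable models, and it
describes the extremal programs. The bodies may be arbitrarily long. For
disjunctive programs, \cite{CT} gives the bound $m^n$ under the assumption that
every clause, body included, has length at most $m$.

We will extend the first result to all disjunctive programs. The
\emph{profile} of a program with $n$ clauses is the sequence
$h=(h_1,\dots,h_n)$ of the sizes of its heads, and its \emph{order} is
$N=h_1+\dots+h_n$. For a normal program, the order is the number of clauses.
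Define
\[
f(h)=\max_{\pi}\ \prod_{C\in\pi}\ \sum_{i\in C}h_i ,
\]
where $\pi$ ranges over the partitions of $\{1,\dots,n\}$. We will prove the
following results.
\begin{enumerate}
\item The maximum of $s(P)$ over programs with profile $h$ is $f(h)$. We give a
closed formula for $f(h)$ and find all extremal programs
(Proposition~\ref{formula} and Theorem~\ref{main}). The profile $(1,\dots,1)$
gives the main theorem of \cite{CT}. For $m\ge2$, the bound $m^n$ remains true
when only the heads are limited to $m$ atoms.
\item A program of order $N$ that contains at most $t$ independent copies of
the three-clause extremal program has at most $3^t2^{(N-3t)/2}$ answer sets. We
find the exact maximum for all $N\ge4$ and $t\le N/3$ (Theorem~\ref{triples}).
\item A program of order $N\ge6$ that does not attain $s_0(N)$ has at most
$\frac{11}{12}s_0(N)$ answer sets if $N\equiv1\pmod3$, and at most
$\frac89s_0(N)$ otherwise. Both bounds are attained (Theorem~\ref{gap}).
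\item All answer sets of a program with profile $h$ can be listed in time
$f(h)$ times a polynomial in the size of the program (Theorem~\ref{alg}).
\end{enumerate}
Results 2 and 3 strengthen the theorem of \cite{CT} already for normal
programs. Result 1 also corrects an estimate given there for disjunctive
programs of bounded size (Corollary~\ref{classes}).

Later work on worst-case bounds took the number $v$ of atoms as the parameter
and bounded the length of clauses. Lonc and Truszczy\'nski \cite{LT04,LT06}
obtained the bounds $3^{v/3}$ for length 2 and $(1.6701\ldots)^v$ for length 3.
For disjunctive programs of length 3, the time bound of their algorithm has the
larger exponential factor $(2.2782\ldots)^v$, because candidates must be tested
for minimality. To our knowledge, the bounds of \cite{CT} have remained the
best ones in terms of the number of clauses.

Our method is to map answer sets injectively to maximal independent sets of a
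graph. Graphs on the clauses of a normal program have long been used to
describe its stable models \cite{DT,Li}. Moon and Moser \cite{MM} proved that a
graph on $n$ vertices has at most $s_0(n)$ maximal independent sets, and
Baumann and Strass \cite{BS} applied this to stable extensions in
argumentation. We will show that an injection exists even in the presence of
positive literals, repeated heads and disjunction. We combine it with a
weighted form of the Moon--Moser theorem, which we prove by their
symmetrization method. Results 2 and 3 rely on the corresponding theorems for
graphs, due to Palmer and Patk\'os \cite{PP} and to Jin and Li \cite{JL}. Our
contribution there is the reduction from programs to graphs.

We now fix the terminology. A program is a finite list of clauses, with
repetitions allowed. For a clause $r$, we write $H(r)$, $B^+(r)$ and $B^-(r)$
for the sets of atoms in its head, its positive body and its negative body. The
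\emph{reduct} $P^M$ consists of the clauses $\bigvee H(r)\leftarrow B^+(r)$ for
those $r\in P$ with $B^-(r)\cap M=\emptyset$. A set $M$ is an \emph{answer set}
if it is a minimal model of $P^M$. A clause $r$ is \emph{generating} for $M$ if
$B^+(r)\subseteq M$ and $B^-(r)\cap M=\emptyset$, and $\Gen(M)$ denotes the set
of such clauses. So $M$ is a model of $P$, or equivalently of $P^M$, when it
meets the head of every clause in $\Gen(M)$.

We use two standard facts. Answer sets form an antichain. Moreover, every atom
$a$ of an answer set $M$ is \emph{supported}: some $r\in\Gen(M)$ has
$H(r)\cap M=\{a\}$ and $a\notin B^+(r)$. (Take a clause of $P^M$ violated by
$M\setminus\{a\}$.) Let $\overline P$ be obtained from $P$ by erasing the
literals $\n(c)$ such that $c$ is in no head. Then $P$ and $\overline P$ have
the same answer sets.

Section~\ref{sec-graph} develops the connection with graphs.
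Section~\ref{sec-main} contains the main result, and Section~\ref{sec-near}
treats programs that come close to the maximum. Section~\ref{sec-alg} presents
the algorithm. The equality case of the main result is proved in the appendix.

\section{ANSWER SETS AND INDEPENDENT SETS}\label{sec-graph}

The \emph{conflict graph} $\Gamma(P)$ has a vertex $(r,a)$ for every clause $r$
and every $a\in H(r)$. Two distinct vertices $(r,a)$ and $(r',a')$ are adjacent
if
\[
r=r',\quad\text{or}\quad a\in B^-(r'),\quad\text{or}\quad a'\in B^-(r).
\]
For a set $I$ of vertices, let $\LM(I)$ be the least model of the Horn program
$\{a\leftarrow B^+(r):(r,a)\in I\}$.

A \emph{choice} for a set of atoms $M$ consists of one vertex $(r,a)$ with
$a\in M$ for each $r\in\Gen(M)$. Choices for $M$ exist exactly when $M$ is a
model of $P$. Every choice $\tau$ for $M$ is independent in $\Gamma(P)$ and
satisfies $\LM(\tau)\subseteq M$. If $\LM(\tau)=M$, we call $\tau$ a
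\emph{trace} of $M$. In this case $M$ is the set of atoms of the vertices of
$\tau$, so a trace determines its set $M$. Let $\tr(P)$ be the total number of
traces, over all sets $M$.

The first lemma is a variant of known descriptions of answer sets by selections
of head atoms; see \cite{SI,MR}.

\begin{lemma}\label{choice}
A set $M$ is an answer set of $P$ if and only if $M$ is a model of $P$ and
every choice for $M$ is a trace of $M$.
\end{lemma}

\begin{proof}
Let $M$ be an answer set and let $\tau$ be a choice for $M$. Suppose that
$B^-(r)\cap M=\emptyset$ and $B^+(r)\subseteq\LM(\tau)$. Then $r\in\Gen(M)$, so
$\tau$ has a vertex $(r,a)$, and $a\in\LM(\tau)$. Hence $\LM(\tau)$ is a model
of $P^M$. By minimality, it equals $M$.

Conversely, let $M$ be a model of $P$ and let $M'\subsetneq M$ be a model of
$P^M$. If $r\in\Gen(M)$ and $B^+(r)\subseteq M'$, then $H(r)$ meets $M'$. Form a
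choice $\tau$ for $M$ that uses an atom of $M'$ for every such $r$. Then
$\LM(\tau)\subseteq M'$, so $\tau$ is not a trace of $M$.
\end{proof}

A trace need not be a maximal independent set. However, it can be recovered
from any independent set that contains it.

\begin{lemma}\label{recover}
If an independent set $I$ of $\Gamma(P)$ contains a trace $\tau$ of $M$, then
$\LM(I)=M$ and $\tau$ is the only trace contained in $I$.
\end{lemma}

\begin{proof}
Let $(r,a)\in I$ and $B^+(r)\subseteq M$. If $r\notin\Gen(M)$, then $B^-(r)$
contains an atom $b\in M$. So $\tau$ has a vertex $(r',b)$ with $r'\ne r$, and
this vertex is adjacent to $(r,a)$, a contradiction. Thus $r\in\Gen(M)$. Since
$I$ has at most one vertex for each clause, $(r,a)\in\tau$. We have shown that
\[
\tau=\{(r,a)\in I: B^+(r)\subseteq M\}.
\]
Consequently, $M$ is a model of the Horn program of $I$, and
$M=\LM(\tau)\subseteq\LM(I)\subseteq M$. So $I$ determines $M$ and, by the
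displayed formula, also $\tau$.
\end{proof}

Write $\mis(G)$ for the number of maximal independent sets of a graph $G$.

\begin{corollary}\label{inject}
For every program $P$, $s(P)\le\tr(P)\le\mis(\Gamma(P))$.
\end{corollary}

With the Moon--Moser theorem, this already gives the bound of \cite{CT}. To
take the profile into account we need weights. The \emph{value} of a partition
$\pi$ is $\prod_{C\in\pi}\sum_{i\in C}h_i$, and $\pi$ is \emph{optimal} if its
value is $f(h)$. If $N\ge2$, an optimal partition has no block of sum 1, since
merging such a block with another one increases the value.

In a graph with weighted vertices, let $w(I)$ be the product of the weights in
$I$. Let $Z(G)$ be the sum of $w(I)$ over all maximal independent sets of $G$.
A \emph{cluster graph} is a disjoint union of cliques.

\begin{lemma}\label{weighted}
Let $G$ be a graph on $\{1,\dots,n\}$ in which vertex $i$ has positive integer
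weight $h_i$. Then $Z(G)\le f(h)$. Equality holds if and only if $G$ is a
cluster graph whose cliques form an optimal partition.
\end{lemma}

\begin{proof}
For a cluster graph, $Z$ is the value of the partition into cliques. So it is
enough to show that every graph that maximizes $Z$ on this weighted vertex set
is a cluster graph. We may assume that $n\ge2$.

Let $G$ be a maximizer and let $uv$ be an edge. Write $G/v$ for $G$ without $v$
and its neighbors. Define $G'$ by changing the edges at $u$ so that $u$ is
adjacent exactly to $v$ and to the other neighbors of $v$. Separating the
maximal independent sets that avoid $u$ from those that contain it, we get
\[
Z(G)\le Z(G-u)+h_uZ(G/u),\qquad Z(G')=Z(G-u)+h_uZ(G/v).
\]
The second relation is an equality because every maximal independent set of
$G-u$ contains $v$ or a neighbor of $v$, and so is maximal in $G'$. As
$Z(G')\le Z(G)$, we obtain $Z(G/v)\le Z(G/u)$. By symmetry these two numbers
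are equal. Hence $G'$ is also a maximizer.

Applying this operation to each neighbor of $v$ in turn makes $v$ and its
neighbors a complete component. Continuing in the rest of the graph, we reach a
cluster graph through a sequence of maximizers, and each step changes only the
edges at one vertex. Going back along this sequence, we see that it remains to
prove the following: if $G$ is a maximizer and $G-u$ is a cluster graph, then
$G$ is a cluster graph.

Let $C_1,\dots,C_l$ be the cliques of $G-u$. Let $c_j$ be the sum of the
weights in $C_j$, and let $e_j$ be the sum of the weights of the non-neighbors
of $u$ in $C_j$. Then
\[
f(h)\le Z(G)=\prod_jc_j-\prod_je_j+h_u\prod_j\max(e_j,1).
\]
If all $e_j$ are positive, then
\[
Z(G)=\prod_j c_j+(h_u-1)\prod_j e_j\le h_u\prod_j c_j\le f(h).
\]
So equality holds throughout, and $\{u\},C_1,\dots,C_l$ is an optimal
partition. Hence $h_u\ge2$, and then $e_j=c_j$ for all $j$. That is, $u$ is
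isolated. If, say, $e_1=0$, then
\[
Z(G)=\prod_jc_j+h_u\prod_{j\ge2}\max(e_j,1)\le(c_1+h_u)\prod_{j\ge2}c_j\le f(h).
\]
Now $C_1\cup\{u\},C_2,\dots,C_l$ is optimal. For $j\ge2$ we get $c_j\ge2$, and
then $e_j=c_j$. So the set of neighbors of $u$ is $C_1$. In both cases $G$ is a
cluster graph.
\end{proof}

Suppose that the vertices of a graph $G$ are partitioned into cliques
$V_1,\dots,V_n$ with $|V_i|=h_i$. Give every vertex of $V_i$ the weight $h_i$.
A \emph{selection} is a set $\sigma$ with exactly one vertex in each $V_i$. An
independent set $I$ is contained in a uniformly random selection with
probability $1/w(I)$. Thus every family $\mathcal F$ of independent sets
satisfies
\begin{equation}\label{average}
|\mathcal F|=\mathbb E_\sigma\sum_{I\in\mathcal F,\ I\subseteq\sigma}w(I).
\end{equation}
A maximal independent set of $G$ that lies in $\sigma$ is also maximal in the
induced subgraph $G[\sigma]$. So $\mis(G)\le\mathbb E_\sigma Z(G[\sigma])$, and
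Lemma~\ref{weighted} has the following consequence.

\begin{corollary}\label{cliques}
If the vertices of $G$ can be partitioned into cliques of sizes
$h_1,\dots,h_n$, then $\mis(G)\le f(h)$.
\end{corollary}

When all $h_i$ are at most 2, this bound follows from the Moon--Moser theorem
and a theorem of Balogh, Garcia, Liu and Yang \cite{BGLY} on graphs with a
given matching number, which they proved by a different method.

\section{PROGRAMS WITH A GIVEN PROFILE}\label{sec-main}

We begin with the programs that will turn out to be extremal. When all the sets
$H_i$ below are singletons, they are the canonical programs of \cite{CT}.

\begin{definition}
Let $H_1,\dots,H_j$ be pairwise disjoint nonempty sets of atoms with union $A$.
The \emph{canonical program} $\CP[H_1,\dots,H_j]$ consists of clauses
$r_1,\dots,r_j$ with
\[
H(r_i)=H_i,\qquad B^+(r_i)=\emptyset,\qquad B^-(r_i)=A\setminus H_i .
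\]
A program $P$ with profile $h$ belongs to the class $\mathcal E(h)$ if the
clauses of $\overline P$ have an optimal partition whose blocks are canonical
programs over pairwise disjoint sets of atoms.
\end{definition}

The answer sets of a canonical program are the singletons $\{a\}$, $a\in A$.
Indeed, the empty set is not a model, the reduct for a set that meets two heads
is empty, and the reduct for a nonempty subset of $H_i$ is the fact
$\bigvee H_i$. Numbers of answer sets multiply under unions of programs over
disjoint sets of atoms. So every program in $\mathcal E(h)$ has $f(h)$ answer
sets.

\begin{proposition}\label{formula}
Let $h$ be a profile with sum at least $2$. Suppose that $h$ has $p$ entries
equal to $1$ and $q$ entries equal to $2$, and let $L$ be the product of its
other entries. Then
\[
f(h)=\begin{cases}
3^p\,2^{q-p}L&\text{if }p\le q,\\
s_0(p+2q)\,L&\text{if }p>q\text{ and }(p,q)\ne(1,0),\\
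(1+1/m)\,L&\text{if }(p,q)=(1,0),
\end{cases}
\]
where in the last case $m$ is the least entry other than $1$.
\end{proposition}

\begin{proof}
Since $xy\ge x+y$ for $x,y\ge2$, there is an optimal partition in which no
block can be divided into two parts, each of sum at least 2. Its blocks have
the forms $(1,1)$, $(1,1,1)$, $(x)$ and $(x,1)$, where $x\ge2$. This gives the
last case.

Let $p\le q$. The sum of each of these blocks is at most the product of its
entries with every 1 replaced by $3/2$. So $f(h)\le(3/2)^p2^qL$. Equality is
obtained by pairing every 1 with a 2.

In the remaining case put $k=p+2q\ge2$. If $j$ ones are paired with entries
greater than 2, the value is at most $(4/3)^js_0(k-j)L$. This is at most
$s_0(k)L$, because $s_0(i+1)\ge\frac43s_0(i)$ for $i\ge1$ and
$s_0(2)\ge(4/3)^2s_0(0)$. For equality, pair every 2 with a 1. If at least two
ones remain, partition them optimally. If just one remains, add it to one of
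the pairs.
\end{proof}

Here is our main result.

\begin{theorem}\label{main}
Let $h$ be a profile with sum at least $2$. Every program $P$ with profile $h$
satisfies
\[
s(P)\le f(h).
\]
Equality holds if and only if $P\in\mathcal E(h)$.
\end{theorem}

The vertices of $\Gamma(P)$ that belong to one clause form a clique. So the
inequality follows from Corollaries~\ref{inject} and~\ref{cliques}, and we have
seen that the programs in $\mathcal E(h)$ attain it. The appendix shows that no
other program does.

Normal and disjunctive clauses interact in the extremal programs. For example,
\[
a\vee b\leftarrow\n(c),\qquad c\leftarrow\n(a),\n(b)
\]
has three answer sets, so $n$ disjoint copies of it have $3^n$. Placing the
normal and the disjunctive extremal programs of \cite{CT} side by side gives
only $2^ns_0(n)\le 2.89^n$ for the same profile.

\begin{corollary}\label{classes}
\begin{enumerate}
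\item Let $m\ge2$. The maximum of $s(P)$ over programs with at most $n$ clauses
and at most $m$ atoms in each head is $m^n$. For $m\ge3$, it is attained only
when $\overline P$ consists of $n$ facts with pairwise disjoint heads of size
$m$.
\item The maximum of $s(P)$ over programs of order at most $N$ is $s_0(N)$. So
is the maximum over programs with at most $N$ atom occurrences.
\end{enumerate}
\end{corollary}

\begin{proof}
For a nonempty profile, $f$ strictly increases when an entry is increased or
appended. Moreover, $f(m,\dots,m)=m^n$, and for $m\ge3$ only the partition into
singletons is optimal. This proves (1). For (2), we have $f(h)\le s_0(N)$ by
the definition of $s_0$. Facts with disjoint heads of suitable sizes attain
this bound using $N$ atom occurrences.
\end{proof}

Part (2) corrects the last theorem of Section 4 in the arXiv version of
\cite{CT}, which gives $\Theta(2^{N/2})$ for programs with $N$ atom
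occurrences. That estimate fails for $N/3$ disjoint facts with three atoms
each.

\section{PROGRAMS CLOSE TO THE MAXIMUM}\label{sec-near}

In this section we refine the bound $s_0(N)$ for programs of order $N$ and, in
particular, for normal programs with $N$ clauses.

Let $T$ and $F$ be disjoint sets of atoms. The \emph{restriction}
$\simp(P,T,F)$ is formed by deleting every clause $r$ such that
\[
H(r)\cap T\ne\emptyset,\quad H(r)\subseteq F,\quad
B^+(r)\cap F\ne\emptyset\quad\text{or}\quad B^-(r)\cap T\ne\emptyset,
\]
and erasing all occurrences of atoms of $T\cup F$ from the other clauses. The
next lemma is the disjunctive form of the basic lemma of \cite{CT}, which is
attributed there to Dix. See \cite{LT06} for the version for minimal models.

\begin{lemma}\label{restrict}
If $M$ is an answer set of $P$ with $T\subseteq M$ and $F\cap M=\emptyset$,
then $M\setminus T$ is an answer set of $Q=\simp(P,T,F)$.
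\end{lemma}

\begin{proof}
A clause of $Q$ that is generating for $M\setminus T$ comes from a clause in
$\Gen(M)$. So $M\setminus T$ is a model of $Q$. Let $M'\subseteq M\setminus T$
be a model of $Q^{M\setminus T}$. Consider $r\in P$ with
$B^-(r)\cap M=\emptyset$ and $B^+(r)\subseteq M'\cup T$. Then $r\in\Gen(M)$, so
none of the last three conditions for deletion applies to $r$. Thus either
$H(r)$ meets $T$, or $r$ survives in $Q$ and $H(r)$ meets $M'$. Hence
$M'\cup T$ is a model of $P^M$, and $M'=M\setminus T$.
\end{proof}

Let $P$ have order $N$. We say that $P$ \emph{shrinks} if $s(P)\le s(Q)$ for
some restriction $Q$ of smaller order. We say that $P$ has a
\emph{$(d,e)$-split} if $s(P)\le s(Q)+s(Q')$ for restrictions of orders at most
$N-d$ and $N-e$.

Suppose that an atom $a$ lies in some, but not all, answer sets. The assumption
$a\in M$, or $a\notin M$, \emph{fixes} an atom if that atom has the same truth
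value in all answer sets $M$ that satisfy the assumption. If one of the two
assumptions fixes at least $d$ head atoms and the other at least $e$, then $P$
has a $(d,e)$-split, by Lemma~\ref{restrict}.

If the heads of $P$ are pairwise disjoint, let $r_a$ be the clause with $a$ in
its head. We then say that $c$ \emph{blocks} $a$ if
$c\in B^-(r_a)\cup(H(r_a)\setminus\{a\})$. Answer sets are models and their
atoms are supported. So for every answer set $M$ and head atom $a$,
\begin{equation}\label{support}
a\in M\iff B^+(r_a)\subseteq M\text{ and no atom of $M$ blocks $a$}.
\end{equation}
Call $P$ \emph{simple} if its heads are pairwise disjoint, its positive bodies
are empty, and every head atom lies in some, but not all, answer sets.

\begin{lemma}\label{reduce}
A program that is not simple shrinks or has a $(2,3)$-split.
\end{lemma}

\begin{proof}
If a head atom lies in all answer sets or in none, then $P$ shrinks. Assume
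that there is no such atom.

Suppose first that an atom $a$ is in the heads of two clauses $r$ and $r'$. The
orders of $\simp(P,\{a\},\emptyset)$ and $\simp(P,\emptyset,\{a\})$ are at most
$N-2$. If $a$ occurs in a third clause, or if $|H(r)|+|H(r')|\ge3$, one of
these orders is at most $N-3$, and we have a $(2,3)$-split. Otherwise both
restrictions are equal to $P$ without $r$ and $r'$. The map
$M\mapsto M\setminus\{a\}$ sends answer sets of $P$ to answer sets of this
program. It is injective on an antichain, so $P$ shrinks.

Now let the heads be pairwise disjoint. Each head atom $a$ is supported in some
answer set. So $a$ does not occur in the body of $r_a$, and $B^+(r_a)$ consists
of head atoms. As $P$ is not simple, there are head atoms $a$ and $b$ with
$a\in B^+(r_b)$, and necessarily $r_a\ne r_b$.

Let $D$ be the set of head atoms of $P$, other than $a$, that occur in $r_a$.
By (\ref{support}), $a$ lies in an answer set exactly when every atom of $D$
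has a prescribed truth value. In particular, $D\ne\emptyset$. The assumption
$a\in M$ fixes $a$ and all of $D$, and the assumption $a\notin M$ fixes $a$ and
$b$. If $|D|\ge2$, we are done.

If $D=\{c\}$, then $a\notin M$ fixes $c$ as well, and it is enough to show that
$c\ne b$. Suppose that $c=b$, and take an answer set containing $b$. It
contains $a$, so $b\in B^+(r_a)$. But then each of $a$ and $b$ can be derived
only from the other, and neither belongs to any set $\LM(\tau)$. This
contradicts Lemma~\ref{choice}.
\end{proof}

For a simple program, we identify the vertices of $\Gamma(P)$ with the head
atoms. Two of them are adjacent exactly when one blocks the other. By
(\ref{support}), the answer sets are then maximal independent sets. In the
other direction, every graph $G$ gives a normal program $P_G$ that has, for
each vertex $a$, the clause $a\leftarrow\n(c_1),\dots,\n(c_j)$, where
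$c_1,\dots,c_j$ are the neighbors of $a$. Its stable models are exactly the
maximal independent sets of $G$.

Let $A(t)$ be the program $P_G$ for the disjoint union $G$ of $t$ triangles. It
is the extremal normal program with $3t$ clauses.

\begin{definition}
For a normal program $P$, let $t(P)$ be the largest $t$ such that some $3t$
clauses of $P$ with distinct heads become a copy of $A(t)$ when all literals on
atoms other than these heads are erased. For a disjunctive program $P$, apply
this definition to the normal program that has, for each vertex $(r,a)$ of
$\Gamma(P)$, the clause with head $a$, positive body $B^+(r)$ and negative body
$B^-(r)\cup(H(r)\setminus\{a\})$.
\end{definition}

A restriction only deletes clauses and erases atoms that are in none of its own
heads. Therefore $t(\simp(P,T,F))\le t(P)$. For all integers $N,t\ge0$, put
\[
g(N,t)=\begin{cases}
3^t\,2^{(N-3t)/2}&\text{if $N-3t$ is even},\\
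3^{t-1}\,2^{(N-3t+3)/2}&\text{if $N-3t$ is odd and $t>0$},\\
5\cdot2^{(N-5)/2}&\text{if $N$ is odd and $t=0$}.
\end{cases}
\]
Palmer and Patk\'os \cite{PP} proved that, for $0\le t\le N/3$, a graph on $N$
vertices with no induced disjoint union of $t+1$ triangles has at most $g(N,t)$
maximal independent sets. The case $t=0$ is due to Hujter and Tuza \cite{HT},
and an earlier stability theorem is due to Kahn and Park \cite{KP}.

\begin{theorem}\label{triples}
Let $N\ge4$ and $0\le t\le N/3$. The maximum of $s(P)$ over programs of order
$N$ with $t(P)\le t$ is $g(N,t)$. It is attained by a normal program.
\end{theorem}

\begin{proof}
We have $g(N,t)=\kappa\,3^t2^{(N-3t)/2}$, where $\kappa$ is $1$, $\sqrt8/3$ or
$5/\sqrt{32}$ in the three cases. It follows that $g$ is nondecreasing in $t$,
that $2g(N-2,t)=g(N,t)$, and that $g(N-1,t)\le\frac45g(N,t)$. Hence also
\[
g(N-1,t)+g(N-5,t)=\tfrac54\,g(N-1,t)\le g(N,t).
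\]

Fix $t$. We prove the upper bound for all $N\ge0$ by induction, starting from
$g(0,t)\ge g(0,0)=1$. By the relations above, the bound follows if $P$ shrinks,
has a $(2,2)$-split or has a $(1,5)$-split. Assume that none of these holds.
Then $P$ is simple, by Lemma~\ref{reduce}. Every vertex $a$ of $\Gamma(P)$ has
degree at most 3, because the assumption $a\in M$ fixes $a$ and all its
neighbors.

We claim that any two vertices of a triangle of $\Gamma(P)$ block each other.
Suppose that $\{a,b,c\}$ is a triangle and that $b$ does not block $a$. Some
answer set contains $b$. Every such answer set omits $a$ and $c$, so it
contains an atom outside the triangle that blocks $a$. Thus $a$ has a third
neighbor $d$, and every answer set containing $b$ contains $d$. Now $d\notin M$
fixes $d$ and $b$, while $d\in M$ fixes $d$ and $a$. This is a $(2,2)$-split,
and the claim follows.

By the claim, an induced disjoint union of $t'$ triangles in $\Gamma(P)$ shows
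that $t'\le t(P)\le t$. Taking $t'$ as large as possible and applying
\cite{PP}, we obtain
\[
s(P)\le\mis(\Gamma(P))\le g(N,t')\le g(N,t).
\]

For equality, use $P_G$ for the extremal graphs of \cite{PP}. In the three
cases of the definition of $g$, they consist of $t$ triangles, of $t-1$
triangles, or of one 5-cycle, together with disjoint edges.
\end{proof}

Since $3^t2^{(N-3t)/2}=3^{N/3}(8/9)^{(N-3t)/6}$, a program within a constant
factor of the maximum has the extremal structure outside a bounded part.

\begin{corollary}
If $P$ has order $N$ and $s(P)\ge\varepsilon\,3^{N/3}$, where $\varepsilon>0$,
then $N-3t(P)\le6\log_{9/8}(1/\varepsilon)$.
\end{corollary}

Next we find the second largest number of answer sets. Put $\gamma_N=11/12$ if
$N\equiv1\pmod3$, and $\gamma_N=8/9$ otherwise. Jin and Li \cite{JL} proved
that a graph $G$ on $N\ge6$ vertices with $\mis(G)<s_0(N)$ satisfies
$\mis(G)\le\gamma_Ns_0(N)$.

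\begin{theorem}\label{gap}
If $P$ has order $N\ge6$ and $s(P)<s_0(N)$, then $s(P)\le\gamma_Ns_0(N)$. For
every $N\ge6$, this bound is attained by a normal program.
\end{theorem}

\begin{proof}
If $P$ is not simple, then by Lemma~\ref{reduce} and Corollary~\ref{classes},
\[
s(P)\le s_0(N-1)\le\tfrac34s_0(N)\quad\text{or}\quad
s(P)\le s_0(N-2)+s_0(N-3)\le\tfrac56s_0(N).
\]
Let $P$ be simple. By Corollary~\ref{inject} and \cite{JL}, it is enough to
rule out $\mis(\Gamma(P))=s_0(N)$. In that case $\Gamma(P)$ is a cluster graph,
by Lemma~\ref{weighted} with unit weights. Let $a\ne b$ be in the same clique.
Some answer set contains $a$, and it contains no other atom of this clique. By
(\ref{support}), $a$ blocks $b$. It follows that $\overline P$ is a union of
canonical programs, one for each clique. So $s(P)=\mis(\Gamma(P))=s_0(N)$, a
contradiction.

For equality, use $P_G$ with the following graphs: three disjoint edges for
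$N=6$, a triangle and a $K_4$ joined by one edge for $N=7$, and four disjoint
edges for $N=8$. They have $8$, $11$ and $16$ maximal independent sets. For
larger $N$, add disjoint triangles.
\end{proof}

\section{APPLICATIONS IN ANSWER SET COMPUTATION}\label{sec-alg}

Corollary~\ref{inject} reduces the search for answer sets to at most $f(h)$
candidates. This alone does not give a matching time bound, since recognizing
an answer set of a disjunctive program is coNP-complete \cite{EG}. We will use
the fact that the corollary bounds the number of \emph{all} traces. If a
minimality test based on Lemma~\ref{choice} runs for a long time, it finds many
traces, and no other test finds any of them.

Fix an ordering of the vertices of $\Gamma(P)$. For an independent set $\tau$,
let $\tau^*$ be its greedy extension to a maximal independent set. The
algorithm performs the following steps for each maximal independent set $I$ of
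$\Gamma(P)$.
\begin{enumerate}
\item Compute $M=\LM(I)$. If $M$ is not a model of $P$, pass to the next $I$.
\item Compute the lexicographically first choice $\tau_M$ for $M$. If
$\tau_M^*\ne I$, pass to the next $I$.
\item Run through the choices $\tau$ for $M$ in lexicographic order, and stop
at the first one with $\LM(\tau)\ne M$. If there is none, output $M$.
\end{enumerate}

\begin{theorem}\label{alg}
The algorithm outputs every answer set of $P$ exactly once, and nothing else.
If $P$ has profile $h$ and $\ell$ atom occurrences, it runs in polynomial space
and in time
\[
\mis(\Gamma(P))\cdot\ell^{O(1)}\le f(h)\cdot\ell^{O(1)}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{choice}, step 3 outputs $M$ if and only if $M$ is an answer set.
A set $M$ can reach step 3 only for $I=\tau_M^*$, and so at most once. If $M$
is an answer set, then $\tau_M$ is a trace of $M$, and $\LM(\tau_M^*)=M$ by
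Lemma~\ref{recover}. So $M$ does reach step 3.

The maximal independent sets of a graph can be listed in polynomial space and
in polynomial time per set \cite{TIAS}. Steps 1 and 2, and each test in step 3,
take polynomial time. At most one test fails for each $I$. Each successful test
finds a trace, and no trace is found twice. The total number of tests is
therefore at most $\mis(\Gamma(P))+\tr(P)\le2\mis(\Gamma(P))$.
\end{proof}

For every profile, this bound is optimal up to the polynomial factor, because
the output may consist of $f(h)$ sets. Clauses with empty heads only discard
answer sets. So they may be added to $P$ without being counted in the profile,
both here and in the upper bound of Theorem~\ref{main}.

\section{CONCLUSIONS}

We have determined the maximum number of answer sets, and the extremal
programs, for every profile. The bound is also, up to a polynomial factor, the
worst-case cost of listing all answer sets. For the bound $s_0(N)$ we have
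found the gap below the maximum and an exact stability theorem. These two
refinements cover all normal programs, but they measure the distance from
$s_0(N)$ and not from $f(h)$. We have not determined their analogues for the
profiles with $f(h)<s_0(N)$.

\section{APPENDIX -- THE EQUALITY CASE OF THE MAIN RESULT}

Let $P$ have profile $h$, order at least 2, and $f(h)$ answer sets. We view a
selection in $\Gamma(P)$ also as a function $\sigma$ with $\sigma(r)\in H(r)$.
Let $\Gamma_\sigma$ be the subgraph that it induces, with the weight $|H(r)|$
on the vertex $(r,\sigma(r))$.

\begin{lemma}\label{eq1}
\begin{enumerate}
\item If $\tau$ is a trace of $M$ and $(r,a)\in\tau$, then $H(r)\cap M=\{a\}$.
\item For every selection $\sigma$, $\Gamma_\sigma$ is a cluster graph whose
cliques define an optimal partition $\pi_\sigma$ of the clauses. Every maximal
independent set of $\Gamma_\sigma$ is a trace.
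\end{enumerate}
\end{lemma}

\begin{proof}
By Corollaries~\ref{inject} and~\ref{cliques}, $s(P)=\tr(P)=f(h)$. In view of
Lemma~\ref{choice}, every trace is then a trace of an answer set, and every
answer set has only one choice. This proves (1).

Every trace contained in $\sigma$ extends to a maximal independent set of
$\Gamma_\sigma$ of at least the same weight. By Lemma~\ref{recover}, no such
set contains two traces. Hence
\[
\sum_{\text{traces }\tau\subseteq\sigma}w(\tau)\le Z(\Gamma_\sigma)\le f(h).
\]
By (\ref{average}), the average of the left side over all $\sigma$ is
$\tr(P)=f(h)$. So both inequalities are equalities for every $\sigma$. The
second equality gives the structure of $\Gamma_\sigma$, by
Lemma~\ref{weighted}. The first shows that every maximal independent set $I$ of
$\Gamma_\sigma$ contains a trace $\tau$ with $w(\tau)=w(I)$, and that no trace
lies in two such sets.

Suppose that $v\in I\setminus\tau$. Then $v$ has weight 1. An optimal partition
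has no block of sum 1, so the clique of $v$ has another vertex $v'$. Replacing
$v$ by $v'$ gives a second maximal independent set containing $\tau$, a
contradiction. Thus $I=\tau$.
\end{proof}

Call a clause \emph{solitary} for $\sigma$ if it forms a block of $\pi_\sigma$
by itself. The head of such a clause has at least two atoms.

\begin{lemma}\label{eq2}
Let $\sigma$ be a selection.
\begin{enumerate}
\item Every atom that occurs in a positive body equals $\sigma(r)$ for some
solitary clause $r$.
\item For clauses $r$ and $r'$, we have $\sigma(r)\in B^-(r')$ if and only if
they are distinct and lie in the same block of $\pi_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two vertices in the same clique of $\Gamma_\sigma$ have different atoms.
Otherwise, two maximal independent sets that differ only in these vertices
would be traces of the same set $M$. They use different sets of clauses, while
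every trace of $M$ uses exactly $\Gen(M)$.

(1) Let $b\in B^+(r')$, and suppose that $b\ne\sigma(r)$ for all solitary $r$.
Then every clique has a vertex whose atom is not $b$. Choose
$(r',\sigma(r'))$ from its own clique, and such a vertex from every other
clique. The resulting set $I$ is a trace, so $r'$ is generating for $\LM(I)$
and $b\in\LM(I)$. But the only Horn clause of $I$ that can have head $b$ has
$b$ in its body. Hence $b\notin\LM(I)$, a contradiction.

(2) Take a maximal independent set $I$ of $\Gamma_\sigma$ that contains
$(r,\sigma(r))$. It is a trace of some set $M$. Since $r\in\Gen(M)$, we have
$\sigma(r)\notin B^-(r)$. If $r'$ is in another block, then
$\sigma(r)\notin B^-(r')$, because the two vertices are not adjacent.

Let $r'\ne r$ be in the block of $r$. Then $r'\notin\Gen(M)$. The set $I$
contains the vertices of all solitary clauses, so $B^+(r')\subseteq M$ by (1).
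Hence $B^-(r')$ contains the atom of some vertex of $I$. That vertex is
adjacent to $(r',\sigma(r'))$, so it is $(r,\sigma(r))$.
\end{proof}

We can now show that $P\in\mathcal E(h)$. Let $r\ne r'$. Any two atoms
$a\in H(r)$ and $a'\in H(r')$ can be selected together, so Lemma~\ref{eq2}(2)
gives
\[
a\in B^-(r')\iff a'\in B^-(r).
\]
The left side does not depend on $a'$, and the right side does not depend on
$a$. It follows that all the partitions $\pi_\sigma$ are equal to one optimal
partition $\pi$. Moreover, $H(r)\subseteq B^-(r')$ if $r$ and $r'$ are distinct
clauses of one block, and $H(r)\cap B^-(r')=\emptyset$ in all other cases,
including $r=r'$.

All positive bodies are empty. Indeed, given an atom $b$, we can select an atom
other than $b$ from the head of every solitary clause. By Lemma~\ref{eq2}(1),
$b$ then occurs in no positive body.

The heads are pairwise disjoint. Suppose that $a\in H(r)\cap H(r')$ and
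$r\ne r'$. If the two clauses are in the same block, then $a\in B^-(r')$, which
contradicts $H(r')\cap B^-(r')=\emptyset$. So they are in different blocks. If
the block of $r$ contains another clause $r''$, then $a\in B^-(r'')$, which
contradicts $H(r')\cap B^-(r'')=\emptyset$. So $r$ is solitary, and there is a
selection with $\sigma(r)=b\ne a$ and $\sigma(r')=a$. By Lemma~\ref{eq1}(2),
some trace contains both $(r,b)$ and $(r',a)$. Its set of atoms meets $H(r)$ in
both $a$ and $b$, contrary to Lemma~\ref{eq1}(1).

Thus the heads are pairwise disjoint, the positive bodies are empty, and the
head atoms negated in a clause are exactly those of the other clauses in its
block. So the blocks of $\pi$ in $\overline P$ are canonical programs over
disjoint sets of atoms. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
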